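# Multiplicative homotopy theories over an arbitrary operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ∞-operads $\mathcal O$ for which presentably $\mathcal O$-monoidal ∞-categories and combinatorial $\mathcal O$-monoidal model categories have the same homotopy theory: they are exactly those whose spaces of operations are 1-truncated. This extends Arakawa's theorem on the symmetric monoidal case to the monoidal and braided cases, among others. We also solve Hovey's 10th problem for all monoidal model categories whose underlying ∞-category is presentable.

---

Pavlov [Pav25], building on work of Dugger [Dug01] and Lurie [HTT], showed that the ∞-category of presentable ∞-categories is obtained from combinatorial model categories by inverting Quillen equivalences. Arakawa [Ara26] proved the symmetric monoidal version, which Pavlov had conjectured. Less is known for other multiplicative structures. In the non-symmetric case, [Ara26, Theorem 6.4] treats monoidal semi-model categories and suitably enriched monoidal model categories, but leaves out monoidal model categories themselves.

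We settle the question for every structure encoded by an ∞-operad, with any number of colors. Some instances are listed below.

| Structure | Operad | Do the two theories agree? |
|---|---|---|
| None | Trivial | Yes [Pav25] |
| Symmetric monoidal | $\mathbb E_\infty$ | Yes [Ara26] |
| Monoidal | $\mathbb E_1$ | Yes (Theorem A) |
| Braided monoidal | $\mathbb E_2$ | Yes (Theorem A) |
| Monoidal category with a module | $\mathcal{LM}$ | Yes (Theorem A) |
| $\mathbb E_n$-monoidal, $3\le n<\infty$ | $\mathbb E_n$ | No (Theorem A) |

**Theorem A** (Theorem 2.1). *For a small ∞-operad $\mathcal O$, the following are equivalent:*

1. *All spaces of operations of $\mathcal O$ are 1-truncated.*
2. *Every presentably $\mathcal O$-monoidal ∞-category underlies a combinatorial $\mathcal O$-monoidal model category.*
3. *Passage to underlying ∞-categories exhibits presentably $\mathcal O$-monoidal ∞-categories as the localization of combinatorial $\mathcal O$-monoidal model categories at the Quillen equivalences.*

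*When these hold, the models of any given presentably $\mathcal O$-monoidal ∞-category form a weakly contractible ∞-category. All of this remains true if "combinatorial" is weakened to "with presentable underlying ∞-category."*

The theorem goes beyond [Ara26] in the symmetric case too. It admits non-combinatorial model categories, and it needs only Hovey's unit axiom, rather than the stronger axiom of Muro [Mur15].

Hovey's 10th problem [Hov] asks for a simplicial replacement of a monoidal model category. Arakawa solved it for combinatorial symmetric monoidal model categories satisfying Muro's axiom. Without symmetry, he obtained a zig-zag through semi-model categories in the tractable case [Ara26, Remarks 6.3 and 6.5]. Our proof of Theorem A gives the following.

**Theorem B.** *Let $\mathbf M$ be a monoidal model category whose underlying ∞-category is presentable. There are strong monoidal left Quillen equivalences*
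$$\mathbf M\longleftarrow\mathbf N\longrightarrow\mathbf P,$$
*where $\mathbf N$ and $\mathbf P$ are left proper tractable monoidal model categories, and $\mathbf P$ is a simplicial monoidal model category with cofibrant unit. The same holds for braided and symmetric monoidal model categories, and over any small ∞-operad.*

The hypothesis is necessary for $\mathbf P$ to be combinatorial. We do not settle Hovey's problem for non-presentable homotopy theories.

The category $\mathbf P$ is a localization of simplicial presheaves, as in [Dug01], equipped with Day convolution, as in [NS17, BC23, Ara26]. The difficulty is to compare it with $\mathbf M$. Dugger's comparison functor depends on cosimplicial resolutions and is not monoidal. Bayındır–Chorny [BC23] assume that $\mathbf M$ is enriched, and Arakawa uses symmetry to produce an enrichment. We instead use the functor that applies $\pi_0$ to a simplicial presheaf and then takes the ordinary colimit in $\mathbf M$. It is monoidal but in general not left Quillen. The main point is that it becomes a left Quillen equivalence after we discard suitable cofibrations of $\mathbf P$.

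Theorem A needs two more ingredients. The first writes an $\mathcal O$-monoidal ∞-category as a localization of an ordinary $\mathcal O$-monoidal category (Theorem 4.1). This was known in the monoidal and symmetric cases [Ara25]; see [BK12, Pra25, ACP25] for related results. Our use of a Grothendieck construction on free algebras follows an idea of Thomason [Tho95]. The second is the observation that a diagram of $\mathcal O$-algebras is a single algebra over another operad. Treating all operads at once therefore reduces contractibility to connectedness, by a finite-poset argument of the kind used in Waldhausen's approximation theorem [Wal85].

### Organization of the paper

Section 1 defines $\mathcal O$-monoidal model categories. Section 2 deduces Theorems A and B from three propositions, which are proved in Sections 3, 4, and 5. Section 6 gives variations, including the 1-categorical formulation used in [Ara26]. Appendix A contains two criteria used in Section 2.

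### Notation and convention

- We use three nested Grothendieck universes. Essentially small categories are called small. An *ordinary category* is an ∞-category with discrete mapping spaces. Fibers are homotopy fibers.
- A functor is a *localization* if it universally inverts some class of maps. It is a *universal localization* if all its base changes are localizations. Localizations are essentially surjective and cofinal [Cis19, §7.1].
- Model categories are locally small and bicomplete, with functorial factorizations, as in [Hov99]. We write $\ell\colon\mathbf M\to\mathbf M_\infty$ for the localization at the weak equivalences.
- We use the following standard facts [Cis19, Chapter 7]. The functor $\ell$ inverts only the weak equivalences. It preserves pushouts of cofibrant objects along cofibrations, and colimits of Reedy cofibrant diagrams indexed by finite posets or ordinals. A left Quillen functor induces a left adjoint of ∞-categories, which is an equivalence exactly for Quillen equivalences.
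- A combinatorial model category is *tractable* if its generating cofibrations and generating trivial cofibrations can be chosen with cofibrant domains. It suffices to check this for the generating cofibrations [Bar10, Corollary 2.7].
- We write $\mathcal P(C)$ for presheaves of spaces on $C$, and $y$ for Yoneda embeddings.

## 1. Monoidal model categories over an ∞-operad

Throughout, $\mathcal O$ is a small ∞-operad. We call it **1-truncated** if all its spaces of operations $\operatorname{Mul}(o_1,\dots,o_n;o)$, $n\ge0$, are 1-truncated. For example, $\mathbb E_1$ and $\mathbb E_\infty$ are discrete, and the spaces of $\mathbb E_2$ are classifying spaces of pure braid groups. For $3\le n<\infty$, the space $\mathbb E_n(2)\simeq S^{n-1}$ is not 1-truncated.

### 1.1. Monoidal ∞-categories

An **$\mathcal O$-monoidal ∞-category** $\mathcal A$ is an $\mathcal O$-algebra in ∞-categories. It has an ∞-category $\mathcal A_o$ for each color $o$, and a functor $\phi\colon\prod_i\mathcal A_{o_i}\to\mathcal A_o$ for each operation $\phi$. The values of nullary operations are called **units**. An **$\mathcal O$-monoidal functor** is a map of algebras, so it is always strong. Properties of categories and functors, such as being small, ordinary, or a localization, are understood color by color.

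We write $\mathcal{P}\mathrm r_{\mathcal O}=\operatorname{Alg}_{\mathcal O}(\mathcal{P}\mathrm r^L)$. Its objects are the presentable $\mathcal O$-monoidal ∞-categories whose operations preserve small colimits in each variable. Its morphisms are the colimit-preserving $\mathcal O$-monoidal functors.

**Recollection 1.1.** Localization of relative ∞-categories is a left adjoint that preserves finite products [HA, §4.1.7]. Consequently, if subcategories $W_o\subset\mathcal A_o$ contain the equivalences and are preserved by the operations, then the $\mathcal A_o[W_o^{-1}]$ form an $\mathcal O$-monoidal ∞-category. The functor $\mathcal A\to\mathcal A[W^{-1}]$ is universal among $\mathcal O$-monoidal functors inverting $W$.

**Recollection 1.2** [HA, Remark 4.8.1.8, Proposition 4.8.1.10]. If $C$ is a small $\mathcal O$-monoidal ∞-category, Day convolution makes $\mathcal P(C)$ an object of $\mathcal{P}\mathrm r_{\mathcal O}$, functorially in $C$. Suppose that $\mathcal D$ is cocomplete and its operations preserve small colimits in each variable. Then every $\mathcal O$-monoidal functor $p\colon C\to\mathcal D$ extends uniquely along $y$ to a colimit-preserving $\mathcal O$-monoidal functor $p_!\colon\mathcal P(C)\to\mathcal D$.

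**Recollection 1.3** [HA, §3.1.3]. The free $\mathcal O$-monoidal ∞-category on a set of ∞-categories $(X_s)_{s\in S}$, placed in colors $o_s$, is given in color $o$ by
$$\coprod_{n\ge0}\Big(\coprod_{(s_1,\dots,s_n)\in S^n}\operatorname{Mul}(o_{s_1},\dots,o_{s_n};o)\times X_{s_1}\times\dots\times X_{s_n}\Big)_{h\Sigma_n}.$$

### 1.2. Monoidal model categories

**Definition 1.4.** Let $\mathbf M$ be an ordinary $\mathcal O$-monoidal category with a model structure on each $\mathbf M_o$. Following [Ara26], let $\mathbf M_o^\flat$ be the full subcategory of objects that are cofibrant or isomorphic to a unit. We call $\mathbf M$ an **$\mathcal O$-monoidal model category** if every operation $\phi$ of positive arity satisfies the following:

- **(M1)** The functor $\phi$ has a right adjoint in each variable. The pushout-product of cofibrations under $\phi$ is a cofibration, which is trivial if one of the factors is.
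- **(M2)** The restriction of $\phi$ to $\prod_i\mathbf M^\flat_{o_i}$ preserves weak equivalences.

A **morphism** $\mathbf M\to\mathbf N$ is an $\mathcal O$-monoidal left Quillen functor that preserves the weak equivalences of $\mathbf M^\flat$.

A combinatorial $\mathbf M$ is **simplicial** if it is equipped with a lift to an $\mathcal O$-algebra in $\mathsf{sSet}$-modules that makes each $\mathbf M_o$ a simplicial model category. Here the ordinary cartesian monoidal category $\mathsf{sSet}$ is viewed as a commutative algebra in $\mathcal{P}\mathrm r^L$.

**Example 1.5.** Algebras over $\mathbb E_1$, $\mathbb E_2$, and $\mathbb E_\infty$ in ordinary categories are monoidal, braided monoidal, and symmetric monoidal categories (see [HA, Example 5.1.2.4] for $\mathbb E_2$). A left Quillen functor $F$ preserves the weak equivalences of $\mathbf M^\flat$ exactly when $F(Q\mathbf 1)\to F(\mathbf 1)$ is a weak equivalence, where $Q$ is cofibrant replacement. Taking $F=X\otimes-$ and $F=-\otimes X$ with $X$ cofibrant shows that (M2) is Hovey's unit axiom. We thus recover the monoidal model categories and monoidal Quillen functors of [Hov99, §4.2].

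Substituting units into an operation gives an operation of lower arity. Hence $\mathbf M^\flat$ is closed under operations. Cofibrant replacement identifies the localization of $\mathbf M_o^\flat$ with $(\mathbf M_o)_\infty$, so Recollection 1.1 gives an $\mathcal O$-monoidal functor
$$\ell\colon\mathbf M^\flat\to\mathbf M_\infty,$$
natural in $\mathbf M$. By (M1), the operations of $\mathbf M_\infty$ preserve colimits in each variable.

**Definition 1.6.** Fix a class $\mathfrak M$ of model categories with presentable underlying ∞-categories. Assume that it contains all left proper tractable model categories and is closed under transport along equivalences of categories. The combinatorial model categories form one such class, and all model categories with presentable underlying ∞-category form another.

Let $\mathsf{Mod}_{\mathcal O}$ be the $(2,1)$-category of $\mathcal O$-monoidal model categories with each $\mathbf M_o\in\mathfrak M$. Its mapping spaces are the full subgroupoids of the groupoids of $\mathcal O$-monoidal functors spanned by the morphisms of Definition 1.4. The construction above is a functor
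$$(-)_\infty\colon\mathsf{Mod}_{\mathcal O}\to\mathcal{P}\mathrm r_{\mathcal O},$$
and it inverts exactly the Quillen equivalences.

### 1.3. Diagrams

For a small ordinary category $K$, set $\mathcal O_K^\otimes=\mathcal O^\otimes\times_{\mathsf{Fin}_*}K^\amalg$. Its colors are pairs $(o,k)$, and its spaces of operations are
$$\operatorname{Mul}(o_1,\dots,o_n;o)\times\prod_iK(k_i,k).$$
In particular, $\mathcal O_K$ is 1-truncated if $\mathcal O$ is. By [HA, Theorem 2.4.3.18], there is a natural equivalence
$$\operatorname{Alg}_{\mathcal O_K}(-)\simeq\operatorname{Fun}(K,\operatorname{Alg}_{\mathcal O}(-)).\tag{1.1}$$

**Lemma 1.7.** *The equivalence (1.1) identifies $\mathsf{Mod}_{\mathcal O_K}\to\mathcal{P}\mathrm r_{\mathcal O_K}$ with $\operatorname{Fun}(K,\mathsf{Mod}_{\mathcal O})\to\operatorname{Fun}(K,\mathcal{P}\mathrm r_{\mathcal O})$.*

*Proof.* Consider a diagram $k\mapsto\mathbf M(k)$ of ordinary $\mathcal O$-monoidal categories, with a model structure on each $\mathbf M(k)_o$. The units of color $(o,k)$ are the units of $\mathbf M(k)_o$, so the two meanings of $\flat$ agree. An operation of $\mathcal O_K$ acts by transition functors followed by an operation of some $\mathbf M(k)$. Thus (M1) and (M2) hold for $\mathcal O_K$ if and only if they hold for each $\mathbf M(k)$ and the transition functors are morphisms. The conditions on morphisms are imposed color by color, so they agree as well. Compatibility with $(-)_\infty$ is the naturality of (1.1) with respect to the localization functor of Recollection 1.1. ∎

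## 2. Main result

Here is the precise form of Theorem A.

**Theorem 2.1.** *The following are equivalent:*

1. *$\mathcal O$ is 1-truncated.*
2. *The functor $(-)_\infty\colon\mathsf{Mod}_{\mathcal O}\to\mathcal{P}\mathrm r_{\mathcal O}$ is essentially surjective.*
3. *It induces an equivalence $\mathsf{Mod}_{\mathcal O}[\mathrm{Quill.eq}^{-1}]\simeq\mathcal{P}\mathrm r_{\mathcal O}$.*

*In this case, $(-)_\infty$ is a universal localization with weakly contractible fibers. In particular, the subcategory of Quillen equivalences localizes to the maximal subgroupoid $\mathcal{P}\mathrm r_{\mathcal O}^\simeq$.*

The proof compares models with presentations.

**Definition 2.2.** Let $\mathcal C\in\mathcal{P}\mathrm r_{\mathcal O}$.

- We write $\mathsf{Mod}_{\mathcal O}(\mathcal C)$ for the fiber of $(-)_\infty$ over $\mathcal C$. Its objects, the pairs $(\mathbf M,\,e\colon\mathbf M_\infty\simeq\mathcal C)$, are the **models** of $\mathcal C$.
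- An $\mathcal O$-monoidal functor $p\colon C\to\mathcal C$ with small source is **dense** if each restricted Yoneda functor $p^*\colon\mathcal C_o\to\mathcal P(C_o)$ is fully faithful.
- A **presentation** $(C,p)$ of $\mathcal C$ is a dense functor $p\colon C\to\mathcal C$ with $C$ ordinary. A morphism $(C,p)\to(D,q)$ is an $\mathcal O$-monoidal functor $C\to D$ over $\mathcal C$.

We will prove three propositions. Only the second restricts $\mathcal O$.

**Proposition 2.3.** *Each presentation $(C,p)$ of $\mathcal C$ determines a model $(\mathbf P(C,p),e_p)$ that is left proper, tractable, and simplicial, with cofibrant units. A morphism of presentations induces a morphism of these models.*

**Proposition 2.4.** *If $\mathcal O$ is 1-truncated, then $\mathcal C$ has a presentation, and any two presentations are connected by a zig-zag of morphisms.*

**Proposition 2.5.** *For every model $(\mathbf M,e)$ of $\mathcal C$, there are a presentation $(C,p)$ and morphisms of models*
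$$(\mathbf M,e)\longleftarrow(\mathbf N,e')\longrightarrow(\mathbf P(C,p),e_p)$$
*with $\mathbf N$ left proper and tractable. If the units of $\mathbf M$ are cofibrant, so are those of $\mathbf N$.*

Theorem B follows from Propositions 2.3 and 2.5, applied to the largest class $\mathfrak M$, since a morphism of models is a Quillen equivalence.

*Proof of Theorem 2.1.* The three propositions show that $\mathsf{Mod}_{\mathcal O}(\mathcal C)$ is nonempty and connected, for every 1-truncated $\mathcal O$ and every $\mathcal C$. For a finite poset $K$, Lemma 1.7 gives
$$\operatorname{Fun}(K,\mathsf{Mod}_{\mathcal O}(\mathcal C))\simeq\mathsf{Mod}_{\mathcal O_K}(\operatorname{const}\mathcal C),$$
which is therefore connected too. By Lemma A.2, $\mathsf{Mod}_{\mathcal O}(\mathcal C)$ is weakly contractible.

Apply this conclusion to the operads $\mathcal O_{[n]}$. It says that all fibers of
$$\operatorname{Fun}([n],\mathsf{Mod}_{\mathcal O})\to\operatorname{Fun}([n],\mathcal{P}\mathrm r_{\mathcal O})$$
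are weakly contractible. By Lemma A.1, $(-)_\infty$ is a universal localization. Thus (1) implies (3) and the final assertions. Clearly (3) implies (2).

Assume (2), and fix colors $o_1,\dots,o_n,o$. Let $\mathcal A$ be the free $\mathcal O$-monoidal ∞-category on objects $x_i$ of color $o_i$. By Recollection 1.3, evaluation at $(x_1,\dots,x_n)$ identifies $\operatorname{Mul}(o_1,\dots,o_n;o)$ with a summand of $\mathcal A_o$, namely the one indexed by the free orbit of $(1,\dots,n)$. Hence the functor
$$\operatorname{Mul}(o_1,\dots,o_n;o)\to\mathcal P(\mathcal A)_o,\qquad\phi\mapsto\phi(yx_1,\dots,yx_n)$$
is fully faithful. Choose a model $\mathbf M$ of $\mathcal P(\mathcal A)$ and cofibrant objects $m_i$ representing $yx_i$. As $\ell$ is $\mathcal O$-monoidal, the displayed functor factors through the ordinary category $\mathbf M_o^\flat$, by evaluation at $(m_1,\dots,m_n)$. The path spaces of $\operatorname{Mul}(o_1,\dots,o_n;o)$ are therefore retracts of sets. This proves (1). ∎

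## 3. Proof of Proposition 2.3

We begin with three facts about density.

**Lemma 3.1.** *Let $\mathcal C,\mathcal D\in\mathcal{P}\mathrm r_{\mathcal O}$.*

1. *A localization between small $\mathcal O$-monoidal ∞-categories, followed by a dense functor, is dense.*
2. *If $\mathcal C$ is $\kappa$-presentable, then every small full subalgebra containing the $\kappa$-compact objects is dense.*
3. *If $j\colon C\to\mathcal D$ is dense and morphisms $f,g\colon\mathcal D\to\mathcal C$ of $\mathcal{P}\mathrm r_{\mathcal O}$ satisfy $fj\simeq gj$ as $\mathcal O$-monoidal functors, then $f\simeq g$.*

*Proof.* Part (1) holds because restriction of presheaves along a localization is fully faithful. For (2), a full subcategory is dense exactly when the identity functor is left Kan extended from it. This holds for the $\kappa$-compact objects, and it passes to larger full subcategories by [HTT, Proposition 4.3.2.8]. For (3), Recollection 1.2 gives $fj_!\simeq gj_!$. The functor $j_!$ has a fully faithful right adjoint, so it is a localization. Now apply Recollection 1.1. ∎

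**Construction 3.2.** For a small ordinary $\mathcal O$-monoidal category $C$, let
$$\mathbf P(C)=\mathcal P(C)\otimes\mathsf{sSet},$$
with the tensor product formed in $\mathcal{P}\mathrm r^L$. This is an $\mathcal O$-algebra in $\mathsf{sSet}$-modules. It receives an $\mathcal O$-monoidal Yoneda embedding $y\colon C\to\mathbf P(C)$, naturally in $C$. Concretely, $\mathbf P(C)_o$ is the ordinary category $\operatorname{Fun}(C_o^{\mathrm{op}},\mathsf{sSet})$. The operations preserve colimits in each variable and satisfy
$$\phi(U_1\times yc_1,\dots,U_n\times yc_n)\cong U_1\times\dots\times U_n\times y\phi(c_1,\dots,c_n)$$
for simplicial sets $U_i$.

Give each $\mathbf P(C)_o$ the projective model structure. The formula verifies (M1) on generators. The units are representable, hence cofibrant, so (M2) follows from Ken Brown's lemma. The $\mathcal O$-monoidal functor $(\ell y)_!\colon\mathcal P(C)\to\mathbf P(C)_\infty$ is an equivalence by [HTT, Proposition 5.1.1.1]. We write $\gamma\colon\mathbf P(C)_o\to\mathcal P(C_o)$ for the resulting localization. It is $\mathcal O$-monoidal on cofibrant objects.

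*Proof of Proposition 2.3.* Put $L=p_!\gamma$, and let $W$ be the class of maps inverted by $L$. Since $p$ is dense, $p_!$ is a reflective localization at a set of maps [HTT, §5.5.4]. The corresponding left Bousfield localization $\mathbf P(C,p)_o$ of the projective structure is left proper, combinatorial, and simplicial [HTT, §A.3.7]. Its weak equivalences are $W$, and $L$ identifies its underlying ∞-category with $\mathcal C_o$. It is tractable because the generating projective cofibrations have cofibrant domains.

Since $L$ is $\mathcal O$-monoidal on cofibrant objects, (M2) holds. For the acyclic part of (M1), tractability lets us consider only cofibrations $i_1,\dots,i_n$ between cofibrant objects, one of which is in $W$. The cube $T=\phi(i_1,\dots,i_n)$ is Reedy cofibrant, so $L$ preserves the colimit of the punctured cube. By (M2), all edges of $LT$ in one direction are equivalences, so $LT$ is a colimit diagram. Hence the pushout-product is in $W$.

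By Recollection 1.1, $L$ induces an $\mathcal O$-monoidal equivalence $e_p\colon\mathbf P(C,p)_\infty\to\mathcal C$ with $e_p\ell y\simeq p$.

Finally, let $f\colon(C,p)\to(D,q)$ be a morphism. The functor $\mathbf P(f)$ is left Kan extension. It is left Quillen for the projective structures, with derived functor $\mathcal P(f)$. Since $q_!\mathcal P(f)\simeq p_!$, it preserves the new weak equivalences between cofibrant objects. By tractability, it is a morphism $\mathbf P(C,p)\to\mathbf P(D,q)$. Lemma 3.1(3), applied to $j=\ell y$, gives $e_q\mathbf P(f)_\infty\simeq e_p$. ∎

## 4. Proof of Proposition 2.4

Both halves of the proposition follow from one delocalization theorem.

**Theorem 4.1.** *Let $\mathcal O$ be 1-truncated, and let $\mathcal A$ be a small $\mathcal O$-monoidal ∞-category. There is an $\mathcal O$-monoidal localization $A\to\mathcal A$ with $A$ small and ordinary. It can be chosen so that every morphism of $\mathcal A_o$ is equivalent to the image of a morphism of $A_o$.*

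We first construct a suitable indexing category.

**Lemma 4.2.** *Let $\mathcal J$ be a small ∞-category with finite coproducts. There are a small ordinary category $J$ with finite coproducts and an essentially surjective cofinal functor $J\to\mathcal J$.*

*Proof.* Choose a localization $J_0\to\mathcal J$ with $J_0$ small and ordinary [BK12; Cis19, §7.3]. Let $\operatorname{Fam}(X)$ denote the free completion of $X$ under finite coproducts. It is the cartesian fibration over finite sets classified by $S\mapsto X^S$. Put $J=\operatorname{Fam}(J_0)$ and consider
$$J\to\operatorname{Fam}(\mathcal J)\xrightarrow{\ \amalg\ }\mathcal J.$$
The first functor is a map of cartesian fibrations and a localization on each fiber. It is therefore a localization [Hin16, Proposition 2.1.4]. The second has a fully faithful right adjoint, so it is also a localization. Thus both are essentially surjective and cofinal. ∎

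*Proof of Theorem 4.1.* Let $F_o[n]$ be the free $\mathcal O$-monoidal ∞-category on $[n]$ in color $o$. Let $\mathcal F\subset\operatorname{Alg}_{\mathcal O}(\mathcal C\mathrm{at}_\infty)$ be the small full subcategory of finite coproducts of such algebras.

Every object of $\mathcal F$ is ordinary. Indeed, since $\mathcal O$ is 1-truncated, the expression in parentheses in Recollection 1.3 is an ordinary category. Its homotopy orbits form the total space of a cocartesian fibration over $B\Sigma_n$, and a cocartesian fibration with ordinary base and fibers has ordinary total space.

Let $\mathcal J=\mathcal F_{/\mathcal A}$, which has finite coproducts. The presheaf $\operatorname{Map}(-,\mathcal A)$ on $\mathcal F$ is the colimit of the representables over it. Evaluating at $F_o[n]$ gives
$$\operatorname*{colim}_{(B\to\mathcal A)\in\mathcal J}\operatorname{Map}([n],B_o)\simeq\operatorname{Map}([n],\mathcal A_o).$$
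The embedding $\mathcal C\mathrm{at}_\infty\to\mathcal P(\Delta)$ is fully faithful, so it reflects colimits. Hence $\mathcal A_o$ is the colimit of the $B_o$. Restricting along the functor $J\to\mathcal J$ of Lemma 4.2, we get a diagram $B\colon J\to\mathcal F$ with a cone to $\mathcal A$ that is a colimit cone in each color.

By (1.1), $B$ is an $\mathcal O_J$-algebra. Let $u\colon A^\otimes\to\mathcal O_J^\otimes$ be the associated cocartesian fibration of ∞-operads. Because $J$ has finite coproducts, $J^\amalg\to\mathsf{Fin}_*$ is a cocartesian fibration [HA, §2.4.3]. So is its base change $v\colon\mathcal O_J^\otimes\to\mathcal O^\otimes$. The composite $vu$ makes $A$ an $\mathcal O$-monoidal ∞-category.

The cone gives maps
$$A^\otimes\to\mathcal A^\otimes\times_{\mathcal O^\otimes}\mathcal O_J^\otimes\to\mathcal A^\otimes$$
whose composite sends $u$-cocartesian edges to cocartesian edges. Every $vu$-cocartesian edge is $u$-cocartesian, so this composite is an $\mathcal O$-monoidal functor.

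For each color $o$, the map $A_o\to J$ is the cocartesian fibration classified by $j\mapsto B(j)_o$. Thus $A_o$ is small and ordinary. Its localization at the cocartesian edges is $\operatorname{colim}_jB(j)_o\simeq\mathcal A_o$, by [HTT, Corollary 3.3.4.3]. Finally, a morphism of $\mathcal A_o$ defines an object $F_o[1]\to\mathcal A$ of $\mathcal J$. It therefore comes from a morphism of some $B(j)_o$. ∎

*Proof of Proposition 2.4.* Choose $\kappa$ so that every $\mathcal C_o$ is $\kappa$-presentable. Since $\mathcal O$ is small, any set of objects of $\mathcal C$ lies in a small full subalgebra $\mathcal A$ containing the $\kappa$-compact objects. Theorem 4.1 and Lemma 3.1 then give a presentation $A\to\mathcal A\to\mathcal C$.

Given presentations $(C,p)$ and $(D,q)$, choose $\mathcal A$ to contain both images. The cospan $C\to\mathcal A\leftarrow D$ is an algebra over the 1-truncated operad $\mathcal O_K$, where $K=(\bullet\to\bullet\leftarrow\bullet)$. Theorem 4.1 for this operad gives a commutative diagram of $\mathcal O$-monoidal functors
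$$\begin{array}{ccccc}C'&\to&A'&\leftarrow&D'\\ \downarrow&&\downarrow&&\downarrow\\ C&\to&\mathcal A&\leftarrow&D\end{array}$$
whose top row is small and ordinary and whose vertical maps are localizations. By Lemma 3.1, the top row consists of presentations of $\mathcal C$. The required zig-zag is
$$C\leftarrow C'\to A'\leftarrow D'\to D.\tag{4.1}$$
∎

## 5. Proof of Proposition 2.5

Fix a model $(\mathbf M,e)$, and use $e$ to identify $\mathbf M_\infty$ with $\mathcal C$. We first find a presentation inside $\mathbf M^\flat$. We then build $\mathbf N$ by shrinking the class of cofibrations of $\mathbf P(C,p)$.

### 5.1. The presentation

In each $\mathbf M_o$, use the Reedy factorizations to choose, functorially in $c$:

- a weak equivalence $\Gamma^\bullet c\to c$ from a Reedy cofibrant cosimplicial object;
- a Reedy trivial cofibration $c\to\Sigma_\bullet c$ to a Reedy fibrant simplicial object.

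Each $\Gamma^nc$ is cofibrant, and each $\Sigma_nc$ is cofibrant if $c$ is. The next lemma is a form of the classical computation of mapping spaces by resolutions, due to Dwyer and Kan.

**Lemma 5.1.** *Let $D\subset\mathbf M_o$ be a full subcategory that is closed under $\Gamma^0$ and whose cofibrant objects are closed under all $\Sigma_n$. Then $D[\mathrm{weq}^{-1}]\to\mathcal C_o$ is fully faithful.*

*Proof.* The functor $\Gamma^0$ shows that restricting to cofibrant objects changes neither localization. So assume that $D$ consists of cofibrant objects, and let $q\colon D\to D[\mathrm{weq}^{-1}]$ be the localization.

For $d\in D$, consider the presheaf of spaces $H=\operatorname{colim}_{\Delta^{\mathrm{op}}}y(\Sigma_\bullet d)$. It is given by $H(c)=\mathbf M_o(c,\Sigma_\bullet d)$, so it inverts weak equivalences [Hir03, §16.5]. Hence $H\to q^*q_!H$ is an equivalence. Moreover, $q$ inverts each map $d\to\Sigma_nd$. Therefore both maps in
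$$\mathbf M_o(c,\Sigma_\bullet d)\to\operatorname*{colim}_{[n]\in\Delta^{\mathrm{op}}}\operatorname{Map}(qc,q\Sigma_nd)\leftarrow\operatorname{Map}(qc,qd)$$
are equivalences. The same argument applies, in a larger universe, to the category of all cofibrant objects of $\mathbf M_o$. The diagram is natural in $D$ and its left-hand term does not depend on $D$, which proves the claim. ∎

Choose $\kappa$ so that $\mathcal C$ is $\kappa$-presentable, and choose a set of cofibrant representatives for its $\kappa$-compact objects. Close this set under all operations (including nullary ones), under all $\Gamma^n$, and under all $\Sigma_n$ applied to cofibrant objects. After countably many steps we obtain a small full subalgebra $C\subset\mathbf M^\flat$.

Set $p=\ell|_C$. By Lemma 5.1, $p$ is a localization onto a full subalgebra containing the $\kappa$-compact objects. By Lemma 3.1, $(C,p)$ is a presentation. We write $\mathbf P=\mathbf P(C,p)$ and keep the notation $L$ and $W$ of Section 3.

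### 5.2. The strict colimit functor

By Recollection 1.2, the inclusion $C\subset\mathbf M$ extends to an $\mathcal O$-monoidal functor $\mathcal P(C)\to\mathbf M$. Since $\mathbf M$ is ordinary, this factors through the localization $\mathcal P(C)\otimes\mathsf{Set}$, which consists of presheaves of sets. The functor $\pi_0\colon\mathsf{sSet}\to\mathsf{Set}$ preserves colimits and finite products. We thus obtain an $\mathcal O$-monoidal functor
$$G\colon\mathbf P=\mathcal P(C)\otimes\mathsf{sSet}\xrightarrow{\mathrm{id}\otimes\pi_0}\mathcal P(C)\otimes\mathsf{Set}\to\mathbf M.$$
The composite $Gy$ is the inclusion, and $G$ sends objectwise weak equivalences to isomorphisms. Its right adjoint $h$ sends $M$ to the discrete simplicial presheaf $\mathbf M_o(-,M)|_{C_o}$.

The action of $\ell$ on morphisms gives a natural transformation $\gamma h\to p^*\ell$. The composite $\gamma X\to\gamma hGX\to p^*\ell GX$ is adjoint to a map
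$$\theta_X\colon LX\to\ell GX,$$
natural in $X\in\mathbf P_o$. For $X=yc$, this is the canonical equivalence $p_!(yc)\simeq p(c)$.

**Definition 5.2.** A map $i$ of $\mathbf P_o$ is **admissible** if it is a projective cofibration and $Gi$ is a cofibration. An object $X$ is **admissible** if $\emptyset\to X$ is. It is **elementary** if it is admissible and has an objectwise weak equivalence to a representable.

Admissible maps are closed under pushouts, transfinite compositions, and retracts. They are also closed under pushout-products, because $G$ is $\mathcal O$-monoidal and preserves colimits. It follows, using Ken Brown's lemma for the projective structure, that elementary objects are closed under operations of positive arity. If $X$ is elementary, then $\theta_X$ is an equivalence, because both $L$ and $G$ invert objectwise weak equivalences.

For $c\in C_o$, choose functorially a Reedy cofibrant replacement
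$$Z^\bullet(c)\to\Delta^\bullet\times y(\Gamma^\bullet c)$$
with respect to the *unlocalized* projective structure. Then $GZ^\bullet(c)\cong\Gamma^\bullet c$, which is Reedy cofibrant in $\mathbf M_o$. Thus the latching maps of $Z^\bullet(c)$ are admissible, and each $Z^n(c)$ is elementary.

**Construction 5.3.** We define three collections, each with one component per color.

- Let $\mathcal E^0$ be the closure, under operations of positive arity, of the objects $Z^n(c)$ for all $c\in C$ and the objects $yc$ for cofibrant $c\in C$. It consists of elementary objects.
- Let $\mathcal E$ be the smallest isomorphism-closed collection that contains $\emptyset$ and $\mathcal E^0$ and has the following property: if $A,B,X\in\mathcal E$ and $A\to B$ is admissible, then every pushout $B\amalg_AX$ is in $\mathcal E$. It is essentially small and consists of admissible objects.
- Let $I$ be the collection of admissible maps between objects of $\mathcal E$. Up to isomorphism, it is a set.

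**Lemma 5.4.**

1. *The latching maps of every $Z^\bullet(c)$ belong to $I$.*
2. *The collection $I$ is closed under pushout-products for all operations of positive arity.*
3. *If $X$ is a retract of an $I$-cell complex, then $\theta_X$ is an equivalence.*

*Proof.* We start with an observation. Let $T$ be a diagram in $\mathcal E$, indexed by a finite poset, whose latching maps are admissible. Then the colimit of $T$ over any downward closed subset lies in $\mathcal E$. This follows by induction on the size of the subset, since adjoining a maximal element forms a pushout along its latching map. In particular, the latching maps of $T$ belong to $I$.

For (1), apply the observation to the restriction of $Z^\bullet(c)$ to the poset of nonempty subsets of $[n]$.

For (2), we first check that $\mathcal E$ is closed under any operation $\phi$ of positive arity. If all variables but one are fixed at admissible objects, the resulting functor preserves $\emptyset$, pushouts, and admissible maps. We know that $\phi(X_1,\dots,X_n)\in\mathcal E$ when all $X_k\in\mathcal E^0$. Induction on the construction of $\mathcal E$, one variable at a time, extends this to all $X_k\in\mathcal E$.

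Now let $i_k\colon A_k\to B_k$ be maps in $I$. The cube $\phi(i_1,\dots,i_n)$ takes values in $\mathcal E$. Each of its latching maps is a pushout-product whose $k$th factor is $i_k$ or $\emptyset\to A_k$, so it is admissible. The observation gives (2).

For (3), both $L$ and $\ell G$ preserve the initial object, pushouts of admissible objects along admissible maps, and transfinite compositions of admissible maps between admissible objects. Since $\theta$ is an equivalence on $\mathcal E^0$, it is one on $\mathcal E$. It is then one on $I$-cell complexes by transfinite induction, and hence on their retracts. ∎

### 5.3. The smaller model structure

The next lemma says that $I$ is still large enough to detect weak equivalences. Its proof uses an analog of the singular functor of Morel–Voevodsky [MV99].

**Lemma 5.5.** *Every map of $\mathbf P_o$ with the right lifting property for $I$ belongs to $W$.*

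*Proof.* Define an endofunctor $S$ of $\mathbf P_o$ by
$$(SX)(c)_n=\operatorname{Hom}(Z^n(c),X).$$
The composites
$$Z^\bullet(c)\to\Delta^\bullet\times y(\Gamma^\bullet c)\to\Delta^\bullet\times yc\tag{5.1}$$
induce a natural map $\eta_X\colon X\to SX$.

In each cosimplicial degree, (5.1) belongs to $W$, because $p$ inverts $\Gamma^nc\to c$. So (5.1) is a weak equivalence between cosimplicial resolutions of $yc$ in the localized model category $\mathbf P_o$. If $X$ is fibrant in $\mathbf P_o$, it follows that $\eta_X$ is an objectwise weak equivalence [Hir03, §16.5].

Let $r_X\colon X\to RX$ be a functorial fibrant replacement in $\mathbf P_o$. For arbitrary $X$, the composite
$$X\xrightarrow{\eta_X}SX\xrightarrow{Sr_X}SRX$$
equals $\eta_{RX}r_X$, so it belongs to $W$. Therefore $L$ is a natural retract of $LS$.

Suppose that $f$ has the right lifting property for $I$. By Lemma 5.4(1) and adjunction, each $(Sf)(c)$ has the right lifting property for all $\partial\Delta^n\to\Delta^n$. Thus $LSf$ is an equivalence, and so is its retract $Lf$. ∎

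We will use Smith's recognition theorem in the following form [Bar10, Proposition 2.2]. Let $I$ be a set of maps in a locally presentable category. Let $W$ be an accessible, accessibly embedded class of maps, closed under retracts and satisfying two out of three. Suppose that every $I$-injective map is in $W$, and that the $I$-cofibrations in $W$ are closed under pushouts and transfinite compositions. Then there is a combinatorial model structure with generating cofibrations $I$ and weak equivalences $W$.

*Proof of Proposition 2.5.* We apply Smith's theorem to $I$ and $W$ in each color. The conditions on $W$ alone hold because $W$ is the class of weak equivalences of the combinatorial model category $\mathbf P_o$ [HTT, Corollary A.2.6.6]. The condition on $I$-injectives is Lemma 5.5. Every $I$-cofibration is admissible, so it lies in $W$ exactly when it is a trivial cofibration of $\mathbf P_o$. This gives the closure condition.

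Call the resulting model category $\mathbf N_o$. It is left proper, since it has the weak equivalences of $\mathbf P_o$ and only some of its cofibrations. It is tractable, since $\emptyset\to A$ belongs to $I$ for every $A\in\mathcal E$.

By Lemma 5.4(2), pushout-products of cofibrations of $\mathbf N$ are cofibrations. The acyclic part of (M1) is inherited from $\mathbf P$. So is (M2), because $\mathbf N^\flat\subset\mathbf P^\flat$. Thus $\mathbf N$ is an $\mathcal O$-monoidal model category, and the identity functor is a morphism $\iota\colon\mathbf N\to\mathbf P$ and a Quillen equivalence. Put $e'=e_p\iota_\infty$.

The units of $\mathbf N$ are the objects $yu$, where $u$ is a unit of $\mathbf M$. Also, $yc$ is cofibrant in $\mathbf N$ whenever $c$ is cofibrant. This proves the assertion about units, and shows that $y$ maps $C$ into $\mathbf N^\flat$.

It remains to consider $G\colon\mathbf N\to\mathbf M$. It preserves cofibrations, because these are admissible. The map $\theta$ is an equivalence on cofibrant objects by Lemma 5.4(3), and on units because they are representable. Hence $G$ preserves the weak equivalences of $\mathbf N^\flat$. By tractability, it preserves generating trivial cofibrations. So $G$ is a morphism of $\mathcal O$-monoidal model categories.

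Let $j=\ell y\colon C\to\mathbf N_\infty$. We have equivalences of $\mathcal O$-monoidal functors
$$G_\infty j\simeq\ell Gy\simeq p\simeq e'j.$$
Since $e'$ is an equivalence, $j$ is dense. Lemma 3.1(3) gives $G_\infty\simeq e'$. Thus $G$ and $\iota$ form the required span of models. ∎

## 6. Variations of the main theorem

The main theorem of [Ara26] concerns an ordinary category of model categories, with no 2-morphisms. Our result holds in that form too.

**Theorem 6.1.**

1. *Theorem 2.1 remains true if all units are required to be cofibrant.*
2. *For $n=1,2,\infty$, let $\mathsf{MMC}_n$ be the ordinary category of monoidal, braided monoidal, or symmetric monoidal model categories in $\mathfrak M$, respectively. Then*
$$\mathsf{MMC}_n[\mathrm{Quill.eq}^{-1}]\simeq\mathcal{P}\mathrm r_{\mathbb E_n},$$
*and the subcategory of Quillen equivalences localizes to $\mathcal{P}\mathrm r_{\mathbb E_n}^\simeq$. The same holds with cofibrant units.*
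3. *For combinatorial model categories and $n=1,\infty$, part (2) remains true if Muro's unit axiom is imposed. In the notation of [Ara26], we obtain*
$$\mathsf{CombMMC}[\mathrm{Quill.eq}^{-1}]\simeq\mathcal{P}\mathrm r\mathcal M\mathrm{on}.$$

In (3), morphisms still satisfy the unit condition of Example 1.5, which is needed to define $(-)_\infty$ on them.

*Proof.* For (1), Lemma 1.7 respects cofibrancy of units. The zig-zags supplied by Propositions 2.3–2.5 have cofibrant units whenever their endpoints do. So the proof of Theorem 2.1 applies.

For (2), we argue as in [Ara26, Proposition 1.4]. A groupoid-enriched category with cotensors by $[1]$ is a localization of its underlying category, by the dual of [HA, Proposition 1.3.4.7]. Here the cotensor of $\mathbf M$ is the category of isomorphisms in $\mathbf M$, with the pointwise tensor product and the model structure transported from $\mathbf M$. It also serves as a cotensor in the subcategories of Quillen equivalences and of objects with cofibrant unit. These localizations are surjective on 1-morphisms, so their composites with the localizations of Theorem 2.1 and part (1) are again localizations.

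For (3), consider the inclusion of the objects with cofibrant unit into those satisfying Muro's axiom. It has a left adjoint whose unit is a Quillen equivalence ([Mur15]; see [Ara26, Theorem 1.3]). So the claim reduces to (2). ∎

The same method extends the main result of [Ara25] to all 1-truncated operads. Let $\mathsf{Rel}$ be the cartesian monoidal $(2,1)$-category of small relative categories whose weak equivalences contain the isomorphisms.

**Theorem 6.2.** *If $\mathcal O$ is 1-truncated, then $\operatorname{Alg}_{\mathcal O}(\mathsf{Rel})\to\operatorname{Alg}_{\mathcal O}(\mathcal C\mathrm{at}_\infty)$ is a universal localization.*

*Proof.* By (1.1) and Lemmas A.1 and A.2, it suffices to show that the fibers are nonempty and connected for all 1-truncated $\mathcal O$. An object of the fiber over $\mathcal A$ is a pair $(C,W)$ together with a localization $C\to\mathcal A$ at $W$. Such objects exist by Theorem 4.1.

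Enlarging $W$ to all maps inverted in $\mathcal A$ gives a morphism in the fiber. Two objects with these maximal classes are joined by the zig-zag (4.1), with maximal classes throughout. Its terms lie in the fiber: by the last clause of Theorem 4.1, the composites $C'\to C\to\mathcal A$ and $D'\to D\to\mathcal A$ are localizations. ∎

## Appendix A. Two criteria

The first criterion is a known consequence of Mazel-Gee's localization theorem; see [Hin24] and [Ara26, Lemma C.2].

**Lemma A.1.** *Let $F\colon\mathcal X\to\mathcal Y$ be a functor. If all fibers of $\operatorname{Fun}([n],\mathcal X)\to\operatorname{Fun}([n],\mathcal Y)$ are weakly contractible for all $n\ge0$, then $F$ is a universal localization.*

*Proof.* The hypothesis is stable under base change, so it suffices to show that $F$ is a localization. Let $W$ be the class of maps it inverts. By [MG19, Theorem 3.8], $\mathcal X[W^{-1}]$ is the ∞-category associated with the simplicial space
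$$[n]\mapsto|\operatorname{Fun}([n],\mathcal X)^W|,$$
where the superscript means that only natural transformations with components in $W$ are allowed. A functor to an ∞-groupoid with weakly contractible fibers is a weak homotopy equivalence. Hence $F$ identifies this simplicial space with $[n]\mapsto\operatorname{Fun}([n],\mathcal Y)^\simeq$, whose associated ∞-category is $\mathcal Y$. ∎

**Lemma A.2.** *Let $\mathcal X$ be a nonempty ∞-category. If $\operatorname{Fun}(K,\mathcal X)$ is connected for every finite poset $K$, then $\mathcal X$ is weakly contractible.*

*Proof.* Every map $\partial\Delta^{n+1}\to\operatorname{Ex}^\infty\mathcal X$ is represented by a map $\operatorname{sd}^m\partial\Delta^{n+1}\to\mathcal X$ for some $m\ge1$. The source of the latter is the nerve of a finite poset. By hypothesis, this map is joined to a constant functor by a zig-zag of natural transformations, so it is null-homotopic. ∎
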